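\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\em}{\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\em}{\smallskip}
\newenvironment{defn}{\subsection{}\textbf{Definition.}\em}{\smallskip}
\newenvironment{rem}{\subsection{}\textbf{Remark.}}{\smallskip}
\newenvironment{eg}{\subsection{}\textbf{Example.}}{\smallskip}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
\newcommand\bbC{\mathbb C}
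\newcommand\bbM{\mathbb M}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\diag{\operatorname{diag}}
\newcommand\two{\mathrm{II}_1}
\newcommand\step[1]{\smallskip\noindent$\bullet$\ \textsc{Step #1.}\ }

\begin{document}

\title[On products of symmetries in type $\two$ algebras]{On products of symmetries and of conjugacy classes in type $\two$ von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a von Neumann algebra of type $\two$. We prove that every unitary in $\cM$ is a product of four symmetries, which is best possible, and that it is a single commutator of unitaries. When $\cM$ is a factor, we determine up to an absolute constant when a product of conjugacy classes fills the unitary group. This removes the logarithmic factor from a theorem of Dowerk and Thom.
\end{abstract}

\maketitle

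\section{Introduction}

\subsection{}
The letter $\cM$ is reserved for a von Neumann algebra, $\cZ$ for its centre and $\cU(\cM)$ for its unitary group. A \textbf{symmetry} is a self-adjoint unitary, and a \textbf{commutator} is an element $vwv^*w^*$ with $v$ and $w$ unitary. We write $\cC(u) := \{ gug^* : g \in \cU(\cM)\}$ for the \textbf{conjugacy class} of a unitary $u$.

Halmos and Kakutani~\cite{HK} proved that every unitary on an infinite-dimensional Hilbert space is a product of four symmetries, and that three are not enough. Fillmore~\cite{Fi} extended the four-factor theorem to all properly infinite von Neumann algebras, and Radjavi~\cite{Ra} proved it for unitary matrices of determinant $\pm 1$.

Less is known in type $\two$. Broise~\cite{Br} showed that each unitary in a $\two$ factor is a finite product of symmetries, and a finite product of commutators. The best bound of which we are aware is due to Bhat, Nayak and Shankar~\cite{BNS}: in any algebra of type $\two$, six symmetries suffice, and four suffice for unitaries with finite spectrum. Their work leaves open whether the optimal number is four, five or six. On the additive side, the sums of commutators of Fack and de la Harpe~\cite{FH} have been reduced to a single commutator in $\two$ factors by Wen, Fang and Yao~\cite{WFY}.

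A related question is how quickly conjugacy classes generate the group. For a unitary $u$ in a $\two$ factor with trace $\tau$, put
\[
\ell(u) := \inf_{\lambda \in \bbT} \tau(|u - \lambda|).
\]
Dowerk and Thom~\cite{DT} proved, for separable factors, that the \emph{projective} unitary group is covered by products of $O(|\log \ell(u)|/\ell(u))$ conjugates of $u$ and $u^*$ as $\ell(u) \to 0$. The obvious lower bound is $1/\ell(u)$. Their result is an analogue of the theorem of Liebeck and Shalev~\cite{LS} on finite simple groups.

We close both gaps. In Theorem~\ref{main} we show that every unitary in an algebra of type $\two$ is a product of four mutually conjugate symmetries, and is also a single commutator. In Theorem~\ref{cover} we show that in any $\two$ factor,
\[
\sum_{i=1}^k \ell(u_i) \ge 133 \quad \text{implies} \quad \cC(u_1)\cC(u_2) \cdots \cC(u_k) = \cU(\cM).
\]
The classes may be distinct, no inverses are used, and scalars are not factored out.

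\begin{rem} \label{idea}
Our main step has a parallel in the study of commutators of square-zero operators by Marcoux, Radjavi and Zhang~\cite{MRZ}. Two observations drive that paper. The ``balanced'' operator $X \oplus -X$ equals $MN - NM$ for the square-zero operators $M = \left[\begin{smallmatrix} 0 & X \\ 0 & 0 \end{smallmatrix}\right]$ and $N = \left[\begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix}\right]$, and such an operator anti-commutes with both $M$ and $N$. Similar relations hold for the symmetries
\[
\Sigma := N^*N - NN^* = \begin{bmatrix} 1 & 0 \\ 0 & -1 \end{bmatrix}, \qquad \Sigma' := N + N^* = \begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}.
\]
Off-diagonal matrices anti-commute with $\Sigma$, and balanced ones with $\Sigma'$. Every $2 \times 2$ operator matrix is the sum of an off-diagonal matrix, a balanced matrix and a matrix supported in the $(2,2)$ corner. Consequently, by conjugating two unitaries close to $\Sigma$ and $\Sigma'$, one can push any small error in their product into that corner (Lemma~\ref{local}). This is the main new step, and it requires no commutativity among the matrix entries.

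The other ingredients have precedents. The descent along projections of trace $2^{-n}$ follows~\cite{Br, FH}, computations in $SU(2)$ blocks also underlie~\cite{DT}, and the partial products in Lemma~\ref{cyclic} go back to~\cite{HK, Ra}. We shall also need the classical multiplicative form of a balanced operator:
\begin{equation} \label{bal}
\begin{bmatrix} x & 0 \\ 0 & x^* \end{bmatrix} = \begin{bmatrix} 0 & x \\ x^* & 0 \end{bmatrix} \begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}, \qquad x \text{ unitary}.
\end{equation}
\end{rem}

\subsection{} \label{facts}
Unless we say otherwise, $\cM$ is of type $\two$ and $\tau : \cM \to \cZ$ is its centre-valued trace. A \textbf{partition} is a finite or countable family of mutually orthogonal projections with sum $1$; zero projections are allowed. We use the following standard facts freely (see~\cite{KR}).
\begin{itemize}
\item Projections $e$ and $f$ are equivalent, written $e \sim f$, if and only if $\tau(e) = \tau(f)$. Hence two partitions whose corresponding members have equal traces are conjugate by a single unitary. In particular, the symmetries of trace zero form one conjugacy class, which we denote by $\cS_0$.
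\item If $e \wedge f = 0$, then $\tau(e) \le \tau(1-f)$.
\item Every non-zero corner $e \cM e$ is of type $\two$. If $\tau(e)$ is a scalar, then the centre-valued trace of $e\cM e$ is $x \mapsto \tau(x)e/\tau(e)$.
\item A partition into $n$ equivalent projections $e_1, \ldots, e_n$ identifies $\cM$ with $\bbM_n(e_1 \cM e_1)$.
\end{itemize}
If a unitary commutes with a partition, then conjugating it separately in each corner produces a conjugate in $\cM$. Also, a product of conjugacy classes is invariant under conjugation.

The next lemma is known; see Kadison~\cite{Ka}. We include its short proof.

\begin{lem} \label{cut}
Let $e$ be a projection commuting with $u \in \cU(\cM)$, and let $(c_j)_j$ be finitely or countably many positive central elements with sum $\tau(e)$. Then $e = \sum_j e_j$, where the $e_j$ are mutually orthogonal projections commuting with $u$ and $\tau(e_j) = c_j$.
\end{lem}

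\begin{pf}
Let $\cA$ be a maximal abelian self-adjoint subalgebra containing $u$ and $e$, and let $0 \ne f \in \cA$ be a projection. As $\cA f$ is maximal abelian in the non-abelian algebra $f \cM f$, we have $\cA f \neq \cZ f$. Choose a projection $f_1 \in \cA f \setminus \cZ f$ and put $f_2 = f - f_1$. The central supports of $f_1$ and $f_2$ are not orthogonal, so $\min(\tau(f_1), \tau(f_2)) \ne 0$. This minimum is at most $\tau(f)/2$, and it is the trace of $zf_1 + (1-z)f_2$ for a suitable central projection $z$. By iteration, $f$ has non-zero subprojections in $\cA$ whose traces have arbitrarily small norm.

By Zorn's lemma there is a maximal projection $e_1 \le e$ in $\cA$ with $\tau(e_1) \le c_1$. If equality failed, then $(c_1 - \tau(e_1))z \ge \eps z$ for some $\eps > 0$ and some central projection $z \neq 0$. We could then enlarge $e_1$ by a small subprojection of $(e - e_1)z \neq 0$. Thus $\tau(e_1) = c_1$. Continue inside $e - e_1$, and so on. The final remainder has trace zero and therefore vanishes.
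\end{pf}

\begin{defn} \label{split}
Fix $\delta := 1/400$. A unitary $v \in \cM$ is \textbf{split} if there are a finite partition $(p_j^+, p_j^-)_j$ commuting with $v$ and scalars $\lambda_j \in \bbT$ such that, for every $j$,
\[
p_j^+ \sim p_j^-, \qquad \| (v - \lambda_j) p_j^+ \| \le \delta, \qquad \| (v + \lambda_j) p_j^- \| \le \delta.
\]
\end{defn}

\section{Structure results for split unitaries}

\subsection{}
The goal of this section is to prove that the conjugacy classes of any sixteen split unitaries multiply to the whole group. We first learn to prescribe a product of conjugates on one half of the algebra, then on two thirds, and finally everywhere. The first result holds over an arbitrary unital $C^*$-algebra.

\begin{lem} \label{local}
Let $\cB$ be a unital $C^*$-algebra, and let $t \in \cB$ and $v_1, \ldots, v_4 \in \bbM_2(\cB)$ be unitaries. Suppose that there are $\lambda_0, \ldots, \lambda_4 \in \bbT$ with
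\[
\| t - \lambda_0 \| \le \delta \qquad \text{and} \qquad \| v_i - \lambda_i \Sigma \| \le \delta, \quad 1 \le i \le 4.
\]
Then $t \oplus y \in \cC(v_1)\cC(v_2)\cC(v_3)\cC(v_4)$ for some unitary $y \in \cB$.
\end{lem}

\begin{pf}

\step{one} After multiplying each $v_i$ by $\overline{\lambda_i}$, and $t$ and $\lambda_0$ by $\overline{\lambda_1\lambda_2\lambda_3\lambda_4}$, we may assume that $\lambda_1 = \cdots = \lambda_4 = 1$. Let $D = \diag(\lambda_0, \overline{\lambda_0})$. The scalar matrix $\Sigma' \Sigma D$ lies in $SU(2)$, so by diagonalisation and~\eqref{bal} it is a product of two conjugates of $\Sigma$. Hence there is $w \in \cC(v_3)\cC(v_4)$ with $\| w - \Sigma'\Sigma D\| \le 2\delta$.

Put $a = v_1$ and $z = (t \oplus \overline{\lambda_0})w^*$, and let $b$ be the conjugate of $v_2$ by a scalar unitary matrix carrying $\Sigma$ to $\Sigma'$. Then
\begin{equation} \label{near}
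\| a - \Sigma\| \le \delta, \qquad \| b - \Sigma'\| \le \delta, \qquad \| z - \Sigma\Sigma' \| \le 3\delta.
\end{equation}
It suffices to find skew-adjoint $h_1, h_2, h_3 \in \bbM_2(\cB)$, with $h_3$ supported in the $(2,2)$ corner, such that
\begin{equation} \label{goal}
(e^{h_1} a e^{-h_1})(e^{h_2} b e^{-h_2}) = e^{h_3} z.
\end{equation}
Indeed, multiplying on the right by $w$ then gives $e^{h_3}(t \oplus \overline{\lambda_0})$, which has the required form.

\step{two} Let $\mathfrak s$ be the real Banach space of skew-adjoint elements of $\bbM_2(\cB)$. For $s = [s_{ij}] \in \mathfrak s$ define
\[
h_1 = \frac12 \begin{bmatrix} 0 & s_{12} \\ s_{21} & 0 \end{bmatrix}, \qquad
h_2 = \frac12 \begin{bmatrix} -s_{11} & 0 \\ 0 & s_{11} \end{bmatrix}, \qquad
h_3 = \begin{bmatrix} 0 & 0 \\ 0 & s_{11} + s_{22} \end{bmatrix}.
\]
These are real-linear maps from $\mathfrak s$ to $\mathfrak s$, of norms at most $\frac12$, $\frac12$ and $2$ respectively. As observed in Remark~\ref{idea}, $h_1$ anti-commutes with $\Sigma$ and $h_2$ with $\Sigma'$. Moreover, $h_3$ commutes with $\Sigma$. Therefore
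\begin{equation} \label{lin}
(h_1 - \Sigma h_1 \Sigma) + \Sigma h_3 \Sigma + (\Sigma' h_2 \Sigma' - h_2) = 2h_1 + h_3 - 2h_2 = s.
\end{equation}
Consider the unitary-valued map
\[
F(s) := e^{h_1} a^* e^{-h_1}\, e^{h_3} z\, e^{h_2} b^* e^{-h_2}, \qquad s \in \mathfrak s.
\]
Equation~\eqref{goal} says that $F(s) = 1$. In the model case $(a,b,z) = (\Sigma, \Sigma', \Sigma\Sigma')$ we have $F(0) = 1$, and by~\eqref{lin} the derivative of $F$ at $0$ is the inclusion map of $\mathfrak s$.

\step{three} The five exponents occurring in $F(s)$ have norms totalling at most $4\|s\|$. For skew-adjoint $h$ we have $\|e^h - 1\| \le \|h\|$, so by~\eqref{near},
\begin{equation} \label{est}
\| F(s) - 1 \| \le 4\|s\| + 5\delta.
\end{equation}
The derivative of the exponential map at $h$ in the direction $h'$ is $\int_0^1 e^{\theta h} h' e^{(1-\theta)h}\, d\theta$. It has norm at most $\|h'\|$ and differs from $h'$ by at most $\|h\| \|h'\|$. Expand $DF(s)r$ by the product rule, and compare each of its five terms with the corresponding term for the model case at $s = 0$. This gives
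\[
\| DF(s) r - r \| \le 4\,(4\|s\| + 5\delta)\, \|r\|, \qquad r \in \mathfrak s.
\]
When $\|s\| \le 10\delta$, the right-hand side is at most $180\delta\|r\| \le \frac12 \|r\|$.

It follows that $\Psi(s) := s - \frac12(F(s) - F(s)^*)$ is $\frac12$-Lipschitz on the closed ball of radius $10\delta$ in $\mathfrak s$. Since $\|\Psi(0)\| \le 5\delta$, it maps this ball into itself and has a fixed point $s$. Then $F(s)$ is a symmetry, and $\|F(s) - 1\| < 2$ by~\eqref{est}. Hence $F(s) = 1$.
\end{pf}

\begin{lem} \label{spread}
Let $v \in \cU(\cM)$ be split and let $(e_n)_n$ be a partition. Then some conjugate of $v$ commutes with every $e_n$ and is split in every non-zero corner $e_n \cM e_n$.
\end{lem}

\begin{pf}
Let $p_j^\pm$ be as in Definition~\ref{split}. By Lemma~\ref{cut}, write $p_j^\pm = \sum_n p_{j,n}^\pm$, where the summands commute with $v$ and $\tau(p_{j,n}^\pm) = \tau(p_j^\pm)\tau(e_n)$. The projections $e_n' = \sum_j (p_{j,n}^+ + p_{j,n}^-)$ form a partition with $\tau(e_n') = \tau(e_n)$, and $ve_n'$ is split in $e_n' \cM e_n'$ whenever $e_n' \ne 0$. Now conjugate $(e_n')_n$ to $(e_n)_n$.
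\end{pf}

\begin{prop} \label{half}
Let $v_1, \ldots, v_4 \in \cU(\cM)$ be split, let $p$ be a projection with $p \sim 1-p$, and let $t \in \cU(p \cM p)$. Then $\cC(v_1) \cdots \cC(v_4)$ contains a unitary of the form $t \oplus y$ relative to $p + (1-p)$.
\end{prop}

\begin{pf}
Write $p$ as a finite sum of spectral projections $f_j$ of $t$, on each of which $t$ is within $\delta$ of a scalar of modulus one. Put $c_{0,j} = 2\tau(f_j)$. For $1 \le i \le 4$, let $p_{i,j}^\pm$ be the projections which show that $v_i$ is split, and put $c_{i,j} = 2\tau(p_{i,j}^\pm)$. Then $\sum_j c_{i,j} = 1$ for $0 \le i \le 4$. For a multi-index $\alpha = (j_0, \ldots, j_4)$ let $c_\alpha = \prod_{i=0}^4 c_{i,j_i}$, so that $\sum_{\alpha : j_i = j} c_\alpha = c_{i,j}$.

We now apply Lemma~\ref{cut} repeatedly.
\begin{itemize}
\item Cut each $f_j$ into projections $f_\alpha^+$ (with $j_0 = j$) of trace $c_\alpha/2$ which commute with $t$.
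\item Cut $1-p$ into projections $f_\alpha^-$ of trace $c_\alpha/2$.
\item Cut each $p_{i,j}^\pm$ into projections $p_{i,\alpha}^\pm$ (with $j_i = j$) of trace $c_\alpha/2$ which commute with $v_i$.
\end{itemize}
After conjugating each $v_i$, we may suppose that $p_{i,\alpha}^\pm = f_\alpha^\pm$ for all $\alpha$. If $c_\alpha \ne 0$, the corner determined by $f_\alpha^+ + f_\alpha^-$ is $\bbM_2(f_\alpha^+ \cM f_\alpha^+)$. There, $tf_\alpha^+$ and the restrictions of the $v_i$ satisfy the hypotheses of Lemma~\ref{local}. Apply that lemma in each corner and take the direct sum.
\end{pf}

\begin{cor} \label{twothirds}
Let $v_1, \ldots, v_8 \in \cU(\cM)$ be split, let $q$ be a projection with $\tau(q) = \frac23$, and let $t \in \cU(q \cM q)$. Then $\cC(v_1) \cdots \cC(v_8)$ contains a unitary of the form $t \oplus y$ relative to $q + (1-q)$.
\end{cor}

\begin{pf}
Write $q = p_1 + p_2$, where $p_1$ and $p_2$ have trace $\frac13$ and commute with $t$. Thus $t = t_1 \oplus t_2$. Let $p_3 = 1-q$. By Lemma~\ref{spread} we may assume that $v_1, \ldots, v_4$ commute with $p_2$ and are split on $p_1 + p_3$, and that $v_5, \ldots, v_8$ commute with $p_1$ and are split on $p_2 + p_3$. Put
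\[
r_2 = v_1v_2v_3v_4\,p_2, \qquad r_1 = v_5v_6v_7v_8\,p_1.
\]
Apply Proposition~\ref{half} in the corners $p_1 + p_3$ and $p_2 + p_3$. Relative to $p_1 + p_2 + p_3$, we obtain
\[
t_1r_1^* \oplus r_2 \oplus y_1 \in \cC(v_1) \cdots \cC(v_4), \qquad r_1 \oplus r_2^*t_2 \oplus y_2 \in \cC(v_5) \cdots \cC(v_8).
\]
The product of these two unitaries is $t \oplus y_1y_2$.
\end{pf}

\begin{thm} \label{sixteen}
Let $\cM$ be of type $\two$. If $v_1, \ldots, v_{16} \in \cU(\cM)$ are split, then
\[
\cC(v_1)\cC(v_2) \cdots \cC(v_{16}) = \cU(\cM).
\]
\end{thm}

\begin{pf}
Let $x \in \cU(\cM)$. Choose a partition $(q_n)_{n \ge 1}$ commuting with $x$ such that $\tau(q_n) = 2^{-n}$, and put $x_n = xq_n$ and $e_n = q_n + q_{n+1}$. Note that $q_n$ has trace $\frac23$ in $e_n \cM e_n$. By Lemma~\ref{spread} we may assume that
\begin{itemize}
\item $v_1, \ldots, v_8$ commute with the partition $(e_1, e_3, e_5, \ldots)$, and
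\item $v_9, \ldots, v_{16}$ commute with the partition $(q_1, e_2, e_4, \ldots)$,
\end{itemize}
and that all of the corresponding restrictions are split.

We construct unitaries $a_n, b_n \in q_n \cM q_n$ with $a_nb_n = x_n$, starting from $b_1 = v_9 \cdots v_{16}\, q_1$.

If $n$ is odd and $b_n$ is known, set $a_n = x_nb_n^*$. Corollary~\ref{twothirds} provides $a_{n+1}$ such that $a_n \oplus a_{n+1}$ is a product of conjugates of $v_1e_n, \ldots, v_8e_n$ in $e_n \cM e_n$.

If $n$ is even and $a_n$ is known, set $b_n = a_n^*x_n$. The same corollary provides $b_{n+1}$ such that $b_n \oplus b_{n+1}$ is a product of conjugates of $v_9e_n, \ldots, v_{16}e_n$ in $e_n \cM e_n$.

For each fixed $v_i$, the conjugating unitaries lie in mutually orthogonal corners, so they assemble into a unitary of $\cM$. Hence the strong sums $a = \sum_n a_n$ and $b = \sum_n b_n$ satisfy $a \in \cC(v_1) \cdots \cC(v_8)$ and $b \in \cC(v_9) \cdots \cC(v_{16})$. By construction, $ab = x$.
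\end{pf}

\section{Products of conjugacy classes}

\subsection{}
To make use of Theorem~\ref{sixteen} we must manufacture split unitaries from arbitrary ones. Let $d(\lambda, \mu) \in [0,\pi]$ denote the arc-length distance on $\bbT$. We start with scalar matrices.

\begin{lem} \label{su2}
Let $W_i = \diag(\lambda_i^+, \lambda_i^-) \in U(2)$ for $1 \le i \le k$, and suppose that $\sum_i d(\lambda_i^+, \lambda_i^-) \ge \pi$. Then $\cC(W_1) \cdots \cC(W_k)$ contains $\lambda\Sigma$ for some $\lambda \in \bbT$.
\end{lem}

\begin{pf}
Put $\theta_i = d(\lambda_i^+, \lambda_i^-)$. Up to conjugation and multiplication by scalars, we may take $W_i = \diag(e^{\mathrm{i}\theta_i/2}, e^{-\mathrm{i}\theta_i/2})$. The product of the classes is then a connected subset of $SU(2)$. For every choice of signs it contains a matrix of trace $2\cos\phi$, where $\phi = \frac12 \sum_i \pm\theta_i$.

Change the signs from $+$ to $-$ one at a time. Then $\phi$ decreases, in steps of size at most $\pi$, from a value $\ge \pi/2$ to a value $\le -\pi/2$. It therefore visits both $[\pi/2, 3\pi/2]$ and $[-\pi/2, \pi/2]$. By connectedness, the product contains a matrix of trace zero, and any such unitary matrix is conjugate to a multiple of $\Sigma$.
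\end{pf}

\begin{prop} \label{amplify}
Let $u_1, \ldots, u_k \in \cU(\cM)$, and let $(c_j)_j$ be finitely many positive numbers with sum $1$. Suppose that for each $i$ there are a partition $(p_{i,j}^+, p_{i,j}^-)_j$ commuting with $u_i$ and scalars $\lambda_{i,j}^\pm \in \bbT$ such that
\begin{enumerate}
\item[(a)] $\tau(p_{i,j}^\pm) = c_j/2$ and $\| (u_i - \lambda_{i,j}^\pm) p_{i,j}^\pm \| \le \delta/k$ for all $i, j$; and
\item[(b)] $\sum_{i=1}^k d(\lambda_{i,j}^+, \lambda_{i,j}^-) \ge \pi$ for all $j$.
\end{enumerate}
Then $\cC(u_1) \cdots \cC(u_k)$ contains a split unitary.
\end{prop}

\begin{pf}
After conjugation, we may assume that $p_{i,j}^\pm = p_j^\pm$ does not depend on $i$. Fix $j$ and work in the corner $p_j^+ + p_j^-$, viewed as an algebra of $2 \times 2$ matrices. There, $u_i$ is within $\delta/k$ of $\diag(\lambda_{i,j}^+, \lambda_{i,j}^-)$. Conjugating by the scalar matrices given by Lemma~\ref{su2}, we obtain a product $v_j$ of conjugates with $\| v_j - \lambda_j\Sigma \| \le \delta$ for some $\lambda_j \in \bbT$.

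The spectrum of $v_j$ lies in the closed discs of radius $\delta$ about $\pm\lambda_j$. Let $r_j^\pm$ be the corresponding spectral projections, so that $r_j^+ + r_j^- = p_j^+ + p_j^-$. A unit vector $\xi$ in the range of $r_j^+ \wedge p_j^-$ would satisfy both $\| v_j\xi - \lambda_j\xi \| \le \delta$ and $\| v_j\xi + \lambda_j\xi\| \le \delta$, which is impossible. Thus $\tau(r_j^+) \le \tau(p_j^+)$, and similarly $\tau(r_j^-) \le \tau(p_j^-)$. Both inequalities must be equalities, so $r_j^+ \sim r_j^-$. Hence $\bigoplus_j v_j$ is split.
\end{pf}

\begin{prop} \label{length}
Let $\cM$ be a $\two$ factor. If $u_1, \ldots, u_k \in \cU(\cM)$ and $\sum_i \ell(u_i) > 2\pi$, then $\cC(u_1) \cdots \cC(u_k)$ contains a split unitary.
\end{prop}

\begin{pf}

\step{one} Choose $0 < \eps \le \delta/k$ with $\sum_i (\ell(u_i) - \eps) \ge 2\pi$. Let $\tilde u_i$ be a unitary with finite spectrum which is a Borel function of $u_i$ and satisfies $\|u_i - \tilde u_i\| \le \eps$. Let $\mu_i$ be its spectral distribution with respect to $\tau$. Then
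\[
\iint d(\lambda, \lambda')\, d\mu_i(\lambda)\, d\mu_i(\lambda') \ge \int \tau(|\tilde u_i - \lambda'|)\, d\mu_i(\lambda') \ge \ell(\tilde u_i) \ge \ell(u_i) - \eps.
\]

\step{two} We choose step functions $(\lambda_i^+, \lambda_i^-) : [0,1) \to \bbT^2$ with distribution $\mu_i \times \mu_i$, in such a way that the partial sums
\[
S_i := \theta_1 + \cdots + \theta_i, \qquad \text{where } \theta_i := d(\lambda_i^+, \lambda_i^-),
\]
satisfy $\max S_i - \min S_i \le \pi$. Start from $S_0 = 0$ and suppose that $S_{i-1}$ has this property. Permute finitely many intervals, simultaneously for all the functions chosen so far, to make $S_{i-1}$ non-decreasing. Then arrange the $i$th pair so that $\theta_i$ is non-increasing. Between any two points, taken in increasing order, the increment of $S_{i-1}$ lies in $[0,\pi]$ and that of $\theta_i$ lies in $[-\pi, 0]$. So $S_i$ has the property too.

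By \textsc{Step one}, $\int_0^1 S_k \ge 2\pi$. Hence $S_k \ge \pi$ everywhere.

\step{three} Divide $[0,1)$ into finitely many intervals, of lengths $c_j$, on which the functions $\lambda_i^\pm$ take constant values $\lambda_{i,j}^\pm$. For each atom $\lambda$ of $\mu_i$, the numbers $c_j/2$, summed over all pairs $(j, \pm)$ with $\lambda_{i,j}^\pm = \lambda$, add up to $\mu_i(\{\lambda\})$. By Lemma~\ref{cut}, the eigenprojection of $\tilde u_i$ at $\lambda$ can be cut into corresponding projections $p_{i,j}^\pm$ of trace $c_j/2$ which commute with $u_i$. Proposition~\ref{amplify} now applies.
\end{pf}

\begin{thm} \label{cover}
Let $\cM$ be a $\two$ factor and let $u_1, \ldots, u_k \in \cU(\cM)$.
\begin{enumerate}
\item[(a)] If $\sum_i \ell(u_i) \ge 133$, then $\cC(u_1) \cdots \cC(u_k) = \cU(\cM)$.
\item[(b)] If $\cC(u_1) \cdots \cC(u_k) = \cU(\cM)$, then $\sum_i \ell(u_i) \ge 1$.
\end{enumerate}
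\end{thm}

\begin{pf}
(a) Divide $u_1, \ldots, u_k$ into consecutive blocks, closing a block as soon as the sum of $\ell$ over it exceeds $2\pi$. Since $\ell \le 2$, each closed block has sum at most $2\pi + 2$. As $16(2\pi + 2) < 133$, at least sixteen blocks are closed. By Proposition~\ref{length} and Theorem~\ref{sixteen}, the classes in the first sixteen blocks multiply to $\cU(\cM)$. The remaining factors do not change this.

(b) The function $\ell$ is conjugation-invariant and satisfies $\ell(uv) \le \ell(u) + \ell(v)$. For $s \in \cS_0$ we have $\ell(s) = \inf_{\lambda \in \bbT} \frac12(|1-\lambda| + |1+\lambda|) = 1$.
\end{pf}

\begin{cor}
Let $u$ be a non-scalar unitary in a $\two$ factor $\cM$. The least $k$ for which $\cC(u)^k = \cU(\cM)$ lies between $1/\ell(u)$ and $\lceil 133/\ell(u) \rceil$.
\end{cor}

\section{Four symmetries and one commutator}

\subsection{}
We return to an arbitrary algebra $\cM$ of type $\two$. Let $\mathcal G(\cM)$ be the set of unitaries which belong to $\cS_0^4$ and are also commutators. This set is invariant under conjugation. If $(z_\alpha)_\alpha$ is any orthogonal family of central projections with sum $1$, and $uz_\alpha \in \mathcal G(\cM z_\alpha)$ for all $\alpha$, then $u \in \mathcal G(\cM)$. It will therefore be enough to factor a given unitary on some non-zero central summand.

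\begin{lem} \label{cyclic}
Let $\cM = \bbM_n(\cN)$ with $n$ even, and let $u = \diag(u_1, \ldots, u_n)$ be unitary. If $1 \in \cC(u_1) \cdots \cC(u_n)$ in $\cU(\cN)$, then $u \in \mathcal G(\cM)$.
\end{lem}

\begin{pf}
Conjugating $u$ by a diagonal unitary, we may assume that $u_1 \cdots u_n = 1$. Put $y_i = u_1 \cdots u_i$. Then $y_0 = y_n = 1$ and $u_i = y_{i-1}^*y_i$. If $x = \diag(y_0, \ldots, y_{n-1})$, then $\diag(y_1, \ldots, y_n) = cxc^*$ for a cyclic permutation matrix $c$. Thus $u = x^*cxc^*$ is a commutator.

Next, define $a = \diag(a_1, \ldots, a_n)$ and $b = \diag(b_1, \ldots, b_n)$ by
\[
(a_i, b_i) = \begin{cases} (y_{i-1}^*y_iy_{i-1},\ y_{i-1}^*) & \text{if } i \text{ is odd}, \\ (y_{i-1}^*,\ y_i) & \text{if } i \text{ is even}. \end{cases}
\]
Then $u = ab$. For odd $i$, the entry $a_{i+1}$ is conjugate to $a_i^*$. For even $i$ we have $b_{i+1} = b_i^*$, where $b_{n+1}$ means $b_1$. So each of $a$ and $b$ is conjugate to a matrix of the form $w \oplus w^*$, and belongs to $\cS_0^2$ by~\eqref{bal}.
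\end{pf}

\begin{prop} \label{noncentral}
If $u \in \cU(\cM)$ is not central, then $uz \in \mathcal G(\cM z)$ for some central projection $z \ne 0$.
\end{prop}

\begin{pf}
Irreducible representations separate the points of the $C^*$-algebra $\cM$, so there is one, say $\varrho$, for which $\varrho(u)$ is not scalar. Choose distinct points $\lambda^+$ and $\lambda^-$ in the spectrum of $\varrho(u)$, and an integer $m$ with $m\, d(\lambda^+, \lambda^-) \ge \pi$. Let $p^\pm$ be the spectral projections of $u$ for disjoint open discs about $\lambda^\pm$ of radius at most $\delta/m$.

Each $p^\pm$ dominates $f^\pm(u)$ for a continuous function $f^\pm \ge 0$ with $f^\pm(\lambda^\pm) = 1$. Hence $\varrho(p^\pm) \ne 0$, and $\varrho$ sends the central supports of both projections to $1$. These supports are therefore not orthogonal; that is, $\tau(p^+)\tau(p^-) \ne 0$. Consequently there are a central projection $z \ne 0$ and an even integer $n$ with $\tau(p^\pm)z \ge (8m/n)z$. We pass to $\cM z$ and assume that $z = 1$.

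By Lemma~\ref{cut} there is a partition $e_1, \ldots, e_n$ commuting with $u$, with $\tau(e_i) = 1/n$, such that for $i \le 16m$ we have $e_i = e_i^+ + e_i^-$, where $e_i^\pm \le p^\pm$ commute with $u$ and have trace $1/(2n)$. Identify $\cM$ with $\bbM_n(\cN)$, where $\cN = e_1 \cM e_1$, so that $u = \diag(u_1, \ldots, u_n)$.

Divide $u_1, \ldots, u_{16m}$ into sixteen consecutive blocks of length $m$. Each block satisfies the hypotheses of Proposition~\ref{amplify} in $\cN$, with a single index $j$. By Theorem~\ref{sixteen}, $\cC(u_1) \cdots \cC(u_{16m}) = \cU(\cN)$. Thus $1 \in \cC(u_1) \cdots \cC(u_n)$, and Lemma~\ref{cyclic} completes the proof.
\end{pf}

Central unitaries call for a different argument, since Lemma~\ref{cyclic} applies to a scalar only when it is a root of unity. We use irrational rotations, together with the following form of Connes' theorem (see \cite{Co} and \cite[Chapter~XVI, \S1]{Ta}). Here $\cR$ is the hyperfinite $\two$ factor.

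\begin{thm} \label{connes} \emph{\textbf{(Connes)}}
An injective von Neumann algebra of type $\two$ with separable predual is isomorphic to the von Neumann tensor product of its centre with $\cR$.
\end{thm}

\begin{prop} \label{central}
If $u \in \cU(\cM)$ is central, then $uz \in \mathcal G(\cM z)$ for some central projection $z \ne 0$.
\end{prop}

\begin{pf}
If some root of unity is an eigenvalue of $u$, let $z$ be its eigenprojection and apply Lemma~\ref{cyclic} in $\cM z$, with $n$ an even multiple of its order. Otherwise, pass to a central summand carrying a faithful normal tracial state $\varphi$. The distribution $\mu$ of $u$ with respect to $\varphi$ gives no mass to the roots of unity.

\step{one} Equip $\bbT^2$ with the product of $\mu$ and Haar measure. The infinite dihedral group acts on this space by the measure-preserving maps
\[
(\lambda, \zeta) \mapsto (\lambda, \lambda^n \zeta^{\pm 1}), \qquad n \in \bbZ.
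\]
Since almost no $\lambda$ is a root of unity, the action is essentially free and its invariant functions are the functions of $\lambda$. The group is infinite and amenable, so the crossed product $\cP$ is injective and of type $\two$. It has separable predual and centre $L^\infty(\mu)$. By Theorem~\ref{connes}, $\cP \cong L^\infty(\mu) \,\overline{\otimes}\, \cR$. After composing with an automorphism of the first tensor factor, we may assume that the isomorphism fixes the centre.

Repeated halving gives an increasing chain of unital copies of $\bbM_{2^j}(\bbC)$ in $\cM$. Uniqueness of the trace on a matrix algebra shows that $\varphi(cr) = \varphi(c)\varphi(r)$ whenever $c$ is central and $r$ belongs to one of these copies. Together with $u$, they therefore generate a copy of $L^\infty(\mu) \,\overline{\otimes}\, \cR$. We conclude that $\cP$ embeds unitally in $\cM$, with the coordinate function $\lambda$ mapped to $u$.

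\step{two} The canonical unitaries of $\cP$ include a unitary $\rho$ and a symmetry $\sigma$ with
\[
\rho\zeta\rho^* = \lambda\zeta, \qquad \sigma\zeta\sigma = \zeta^*, \qquad \sigma\rho\sigma = \rho^*.
\]
Thus $\lambda = \rho\zeta\rho^*\zeta^*$ is a commutator. Moreover, $\sigma' := \rho^2\sigma$ is a symmetry and $\sigma'(\lambda\zeta)\sigma' = (\lambda\zeta)^*$. It follows that
\[
\lambda = (\zeta^*\sigma)\, \sigma\, (\lambda\zeta\sigma')\, \sigma'
\]
is a product of four symmetries. Each of them is a function times the canonical unitary of a non-trivial group element, and so has centre-valued trace zero in $\cP$. Its two spectral projections are then equivalent in $\cP$, and hence in $\cM$. Therefore $u \in \mathcal G(\cM)$.
\end{pf}

\begin{thm} \label{main}
Let $\cM$ be a von Neumann algebra of type $\two$, and let $u \in \cU(\cM)$. Then
\begin{enumerate}
\item[(a)] $u = s_1s_2s_3s_4$ for some symmetries $s_i \in \cM$ of centre-valued trace zero; and
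\item[(b)] $u = vwv^*w^*$ for some $v, w \in \cU(\cM)$.
\end{enumerate}
\end{thm}

\begin{pf}
Take a maximal orthogonal family of non-zero central projections $z_\alpha$ with $uz_\alpha \in \mathcal G(\cM z_\alpha)$. If $z = 1 - \sum_\alpha z_\alpha$ were non-zero, then Proposition~\ref{noncentral} or Proposition~\ref{central}, applied to $uz \in \cM z$, would enlarge the family. Hence $z = 0$ and $u \in \mathcal G(\cM)$.
\end{pf}

\begin{eg}
The argument of~\cite{HK} shows that four cannot be replaced by three. If a scalar $\lambda$ equals $s_1s_2s_3$, then $(s_1s_2)^2 = (\lambda s_3)^2 = \lambda^2$. Conjugation by $s_1$ inverts $s_1s_2$, so $\lambda^2 = \overline{\lambda}{}^{\,2}$. In particular, $e^{2\pi\mathrm{i}/3}$ is not a product of three symmetries.
\end{eg}

\begin{cor}
For a von Neumann algebra $\cM$ of any type, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cM$ has no finite type $\mathrm I$ direct summand.
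\item[(b)] Every unitary in $\cM$ is a product of four symmetries.
\item[(c)] Every unitary in $\cM$ is a product of finitely many symmetries.
\end{enumerate}
\end{cor}

\begin{pf}
\begin{enumerate}
\item[(a)] implies (b). The algebra is the direct sum of a type $\two$ part and a properly infinite part. Apply Theorem~\ref{main} to the first, and Fillmore's theorem~\cite{Fi} to the second.
\item[(b)] implies (c). This is immediate.
\item[(c)] implies (a). A finite type $\mathrm I$ summand yields a unital $*$-homomorphism from $\cM$ onto some $\bbM_n(\bbC)$. Products of symmetries are sent to matrices of determinant $\pm 1$, while the scalar $e^{\pi\mathrm{i}/(2n)}$ is sent to a matrix of determinant $\mathrm{i}$.
\end{enumerate}
\end{pf}

\section{Concluding remarks}

\subsection{}
Theorem~\ref{main}(b) is an analogue of Ore's conjecture, proved in~\cite{LOST}, that every element of a finite non-abelian simple group is a commutator. Thompson's stronger conjecture asks for a conjugacy class whose square is the whole group. The corresponding statement for $\cU(\cM)$ is false.

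\begin{eg}
Let $\cM$ be a $\two$ factor with separable predual, and suppose that $\cC(a)^2$ contains every scalar $\lambda \in \bbT$. Then $\lambda a^*$ is conjugate to $a$ for every $\lambda$. Using the case $\lambda = 1$, we see that $\lambda a$ is conjugate to $a$ as well. Hence there are unitaries $v_\lambda$ with $av_\lambda a^* = \lambda v_\lambda$. These are eigenvectors of the unitary operator $x \mapsto axa^*$ on $L^2(\cM, \tau)$, with distinct eigenvalues. They thus form an uncountable orthonormal family in a separable Hilbert space, a contradiction.
\end{eg}

\subsection{}
We end with three questions that our arguments do not answer.
\begin{itemize}
\item The obstruction above disappears modulo scalars. Is $\cU(\cM)/\bbT$ the square of a conjugacy class whenever $\cM$ is a $\two$ factor?
\item What is the best constant in Theorem~\ref{cover}(a)?
\item Lemma~\ref{local} holds in every unital $C^*$-algebra, but the rest of our proof uses spectral projections and strong convergence. In a UHF algebra, is every non-scalar finite product of unitary commutators a single one?
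\end{itemize}

\end{document}
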